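\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\co}{\operatorname{co}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Sharp volume convexification of connected sets\\ under Minkowski addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We prove that any compact connected sets $A_1,\dots,A_n\subset\R^n$ satisfy
$$|A_1+\dots+A_n|\geq n!\,V(\co(A_1),\dots,\co(A_n)),$$
where $V$ is the mixed volume, together with a version for any number of summands. This determines the exact rate at which the Minkowski averages $A(k):=\frac1k(A+\dots+A)$ of a connected set fill its convex hull: for all $n$ and $k$,
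$$|A(k)|\geq\left(1-\frac1k\right)\left(1-\frac2k\right)\cdots\left(1-\frac{n-1}{k}\right)|\co(A)|,$$
and equality is attained. We also prove a volume form of the Shapley--Folkman theorem for connected sets. It implies the Bobkov--Madiman--Wang conjecture $|A(k+1)|\geq|A(k)|$ for all compact connected sets in $\R^3$, and in $\R^n$ as soon as $k\geq\binom n2-1$. The proofs combine Bernstein's theorem on the number of roots of a polynomial system with a Bezoutian determinant.
\end{abstract}

\section{Introduction}
For $A,B\subset\R^n$, write $A+B:=\{a+b:a\in A,b\in B\}$ for the \emph{Minkowski sum}, $A(k):=\frac1k(A+\dots+A)$ for the \emph{Minkowski average} of $k$ copies of $A$, and $\co(A)$ for the \emph{convex hull}. We use $|\cdot|$ for Lebesgue measure and $\#$ for cardinality, and all sets called compact are nonempty. By the theorem of Shapley, Folkman, and Starr \cite{Starr} and Emerson and Greenleaf \cite{EG}, the averages of a compact set converge to its convex hull in Hausdorff distance; see \cite{FMMZ18} for a survey. Van Hintum \cite{vH} recently located the start of this convergence: the distance may stay constant for $k\leq n-1$, but it must drop by a definite factor at $k=n$.

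This note concerns convergence in volume, measured by the \emph{volume deficit}
$$\Delta(A):=|\co(A)\setminus A|.$$
Here some hypothesis is needed, as the averages of a finite set are finite. Ruzsa \cite{Ruzsa} gave a rate for sets of positive measure, which deteriorates as $|A|/|\co(A)|$ tends to zero. We show that connectedness alone forces a universal rate, and we find it exactly.

\begin{thm}\label{averages}
Let $A\subset\R^n$ be compact and connected. For every $k\geq1$, we have
$$|A(k)|\geq\prod_{i=1}^{n-1}\left(1-\frac ik\right)|\co(A)|.$$
Equality holds for every $k$ when $A=[0,e_1]\cup\dots\cup[0,e_n]$.
\end{thm}

The threshold is thus again $k=n$. The averages of a connected set can be null for $k\leq n-1$, whereas $A(n)$ always occupies at least the proportion $n!/n^n$ of $\co(A)$. See Figure \ref{picture} for the extremal set in the plane.

Theorem \ref{averages} is the symmetric case of an inequality for distinct sets. We normalize the mixed volume by $V(K,\dots,K)=|K|$.

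\begin{thm}\label{mixed}
Let $A_1,\dots,A_k\subset\R^n$ be compact and connected. Then
$$|A_1+\dots+A_k|\geq n!\sum_{1\leq i_1<\dots<i_n\leq k}V(\co(A_{i_1}),\dots,\co(A_{i_n})).$$
\end{thm}

For segments this is an equality, namely the formula for the volume of a zonotope. The closest earlier result we know is due to Banakh, Jab\l o\'nska, and Jab\l o\'nski \cite[Theorem 4]{BJJ}. They showed that for $k=n$ the sum has measure at least $|\det(a_1-a_1',\dots,a_n-a_n')|$ for any $a_i,a_i'\in A_i$. This amounts to replacing each $\co(A_i)$ in Theorem \ref{mixed} by a single chord, which can lose a factor $n^{n/2-o(n)}$, for instance when the convex hulls are balls.

Next we ask whether the convergence is monotone.

\begin{conj}[Bobkov--Madiman--Wang \cite{BMW}]\label{BMWconj}
For every compact $A\subset\R^n$ and every $k\geq1$, we have $|A(k+1)|\geq|A(k)|$.
\end{conj}

Fradelizi, Madiman, Marsiglietti, and Zvavitch \cite{FMMZ16,FMMZ18} proved this for $n=1$, and disproved it for $n\geq12$ using star-shaped sets. Fradelizi, L\'angi, and Zvavitch \cite{FLZ} proved it for star-shaped sets when $k\geq(n-1)(n-2)$. They went on to study connected sets, and settled a class of planar ones obtained by removing discs from a convex body. We treat all connected sets.

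\begin{thm}\label{monotone}
Let $A\subset\R^n$ be compact and connected, with $n\geq2$. For every $k\geq n-1$, we have
\begin{equation}\label{recursion}
\Delta(A(k+1))\leq\frac{k+1}{k+2-n}\left(\frac{k}{k+1}\right)^n\Delta(A(k)).
\end{equation}
Consequently, $|A(k+1)|\geq|A(k)|$ whenever $k\geq\binom n2-1$. In particular, Conjecture \ref{BMWconj} holds for all compact connected sets in dimensions $n\leq3$.
\end{thm}

For $n=3$ and $k=2$, inequality \eqref{recursion} reads
$$|A+A+A|\geq3|A+A|+3|\co(A)|,$$
with equality for convex sets. For star-shaped sets, both \eqref{recursion} and Theorem \ref{averages} are implicit in \cite[Section 2]{FLZ}. The argument there cuts $\co(A)$ into simplices, each spanned by $n$ segments contained in $A$. A general connected set offers no such decomposition.

We deduce Theorem \ref{monotone} from a volume form of the Shapley--Folkman theorem: the deficit of a sum of connected sets is controlled by the deficits of the sums of only $n-1$ of them. Write $[k]:=\{1,\dots,k\}$, and $A_S:=\sum_{i\in S}A_i$ for nonempty $S\subset[k]$.

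\begin{thm}\label{deficit}
Let $A_1,\dots,A_k\subset\R^n$ be compact and connected, with $n\geq2$ and $k\geq n-1$. Then
$$\Delta(A_1+\dots+A_k)\leq\sum_{\#J=n-1}\Delta(A_J).$$
More generally, $\Delta(A_{[k]})\leq\sum_S\beta_S\Delta(A_S)$ for any weights $\beta_S\geq0$ such that $\sum_{S\supset J}\beta_S\geq1$ for every $J\subset[k]$ of size $n-1$.
\end{thm}

The sets $A_i=\{0,e_i\}$, $i\in[n]$, show that connectedness is needed. The number $n-1$ cannot be lowered: the sets $[0,e_1]\cup[0,e_2]$, $[0,e_3],\dots,[0,e_n]$ have a sum with deficit $1/2$, while all their proper subsums have deficit $0$.

Our results do not address Conjecture \ref{BMWconj} for disconnected sets, and we do not know the optimal range of $k$ in Theorem \ref{monotone} for $n\geq4$. The sets used in \cite{FMMZ16} show that this range cannot start before a constant multiple of $n$.

\begin{prop}\label{lower}
For every $n\geq36$, there are a compact star-shaped set $A\subset\R^n$ and an integer $k>n/18-2$ with $|A(k+1)|<|A(k)|$.
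\end{prop}

It would be interesting to know whether the true threshold is linear in $n$.

Let us sketch the proof of Theorem \ref{mixed} for $k=n$. We discretize the sets $A_i$ and use them as the supports of $n$ generic polynomials. By Bernstein's theorem, the mixed volume counts their common roots. Connectedness lets us build, for each root, a polynomial supported on the sumset which vanishes at all the roots except that one. So the sumset has at least as many points as there are roots.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray,dashed] (4,0)--(0,4);
\draw[blue!65!black,very thick] (0,4)--(0,0)--(4,0);
\node at (2,-0.7) {$A$};
\begin{scope}[xshift=7cm]
\filldraw[fill=blue!18,draw=blue!65!black,thick]
 (0,0)--(3,0)--(3,1)--(2,1)--(2,2)--(1,2)--(1,3)--(0,3)--cycle;
\draw[gray,dashed] (4,0)--(0,4);
\draw[blue!65!black,very thick] (0,4)--(0,0)--(4,0);
\node at (2,-0.7) {$A(4)$};
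\end{scope}
\end{tikzpicture}
\caption{The extremal set for $n=2$. Its fourth average covers $3/4$ of the convex hull.}
\label{picture}
\end{figure}

\section{Proofs}

For a finite set $B\subset\Z^n$, let $L(B)$ be the complex vector space spanned by the monomials $x^b=x_1^{b_1}\cdots x_n^{b_n}$ with $b\in B$. We view its elements as functions on $(\C^*)^n$. Note that $\dim L(B)=\#B$ and $L(B)L(B')\subset L(B+B')$. A property holds for \emph{generic} polynomials if it holds on a nonempty Zariski open set of coefficients. Finitely many such properties can always be imposed at once.

\begin{thm}[Bernstein \cite{Bernstein}]\label{bernstein}
Let $B_1,\dots,B_n\subset\Z^n$ be finite and nonempty. For generic $f_i\in L(B_i)$, the system $f_1=\dots=f_n=0$ has exactly $n!\,V(\co(B_1),\dots,\co(B_n))$ solutions in $(\C^*)^n$, and its Jacobian determinant is nonzero at each of them.
\end{thm}

We also use that $n+1$ generic polynomials have no common zero in $(\C^*)^n$. Indeed, vanishing at a given point imposes $n+1$ independent linear conditions on the coefficients, and the point has only $n$ parameters.

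Call $B\subset\Z^n$ \emph{lattice-connected} if any two of its points are joined by a path in $B$ with steps $\pm e_j$. The determinant in the next lemma is the classical Bezoutian, see e.g.\ \cite{SS}. The point is that connectedness confines its support to the sumset.

\begin{lem}\label{bezoutian}
Let $B_1,\dots,B_n\subset\Z^n$ be finite and lattice-connected, and let $f_i\in L(B_i)$. Let $y\in(\C^*)^n$ be a common zero of the $f_i$ at which the Jacobian determinant is nonzero. Then there is $g\in L(B_1+\dots+B_n)$ with $g(y)\neq0$ which vanishes at every other common zero of the $f_i$ in $(\C^*)^n$.
\end{lem}

\begin{proof}
Fix $i$ and a point $a\in B_i$, and write $f_i=\sum_{b\in B_i}c_bx^b$. Since $f_i(y)=0$, we have
$$f_i(x)=\sum_{b\in B_i}c_by^b\left(\frac{x^b}{y^b}-\frac{x^a}{y^a}\right).$$
Telescoping along a path in $B_i$ from $a$ to $b$, each bracket is a signed sum of terms
$$\frac{x^{p+e_j}}{y^{p+e_j}}-\frac{x^p}{y^p}=(x_j-y_j)\frac{x^p}{y^{p+e_j}}\qquad\text{with }p\in B_i.$$
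Hence there are $g_{i1},\dots,g_{in}\in L(B_i)$ such that
\begin{equation}\label{factor}
f_i(x)=\sum_{j=1}^n g_{ij}(x)(x_j-y_j).
\end{equation}
Let $g:=\det(g_{ij})$. Each term of this determinant takes one factor from each row, so $g\in L(B_1+\dots+B_n)$. Differentiating \eqref{factor} at $y$ gives $g_{ij}(y)=\partial_jf_i(y)$, so $g(y)\neq0$. If $x\neq y$ is another common zero, then by \eqref{factor} the matrix $(g_{ij}(x))$ annihilates the nonzero vector $x-y$. So $g(x)=0$.
\end{proof}

We now fix the discretization used for both Theorem \ref{mixed} and Theorem \ref{deficit}. For $\delta>0$, let $A_i^\delta$ be the union of the closed cubes of the grid $\delta\Z^n$ which meet $A_i$. This is a connected set with $A_i\subset A_i^\delta\subset A_i+[-\delta,\delta]^n$. As $A_S$ is compact, we have $|\sum_{i\in S}A_i^\delta|\to|A_S|$ as $\delta\to0$. The volumes and mixed volumes of the convex hulls converge as well, since they are continuous in the Hausdorff metric. After rescaling, we may therefore assume that each $A_i$ is connected and of the form
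$$A_i=C_i+[0,1]^n\qquad\text{with }C_i\subset\Z^n\text{ finite}.$$

Let $P_i:=\co(A_i)$ and $P_S:=\sum_{i\in S}P_i=\co(A_S)$. For $I=\{i_1,\dots,i_n\}\subset[k]$ of size $n$, let
$$m_I:=n!\,V(P_{i_1},\dots,P_{i_n}).$$
Below, $I$ always ranges over the subsets of $[k]$ of size $n$, and $J$ over those of size $n-1$. Let $N$ be a large integer; implied constants may depend on the sets but not on $N$. Writing $NA$ for the dilate of $A$ by $N$, put
$$B_i:=NA_i\cap\Z^n=NC_i+\{0,\dots,N\}^n.$$
Then $\co(B_i)=NP_i$. Two closed lattice cubes which meet have a common vertex, so $B_i$ is lattice-connected. Moreover, $B_S:=\sum_{i\in S}B_i$ equals $NA_S\cap\Z^n$, so
\begin{equation}\label{count}
\#B_S=N^n|A_S|+O(N^{n-1}).
\end{equation}

Take generic $f_i\in L(B_i)$ for $i\in[k]$. Let $Z_I$ be the set of common zeros in $(\C^*)^n$ of the $f_i$ with $i\in I$, and let $Z:=\bigcup_IZ_I$. No $n+1$ of the $f_i$ have a common zero, so the sets $Z_I$ are disjoint. By Theorem \ref{bernstein},
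\begin{equation}\label{roots}
\#Z=N^n\sum_Im_I.
\end{equation}

\begin{lem}\label{interpolation}
The restriction map $L(B_{[k]})\to\C^Z$ is surjective.
\end{lem}

\begin{proof}
Let $y\in Z_I$. Lemma \ref{bezoutian} gives $g\in L(B_I)$ which is nonzero at $y$ and zero on $Z_I\setminus\{y\}$. Consider $g\prod_{j\notin I}f_j\in L(B_{[k]})$. It is nonzero at $y$, as no $n+1$ of the $f_i$ vanish there. It vanishes on $Z_I\setminus\{y\}$. It also vanishes on $Z_{I'}$ for every $I'\neq I$, because $I'$ contains some $j\notin I$. So the image contains the indicator function of every point of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
By Lemma \ref{interpolation}, we have $\#B_{[k]}\geq\#Z$. Insert \eqref{count} and \eqref{roots}, divide by $N^n$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{averages}]
Taking $A_1=\dots=A_k=A$ in Theorem \ref{mixed} gives
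$$k^n|A(k)|\geq\binom knn!\,|\co(A)|=k(k-1)\cdots(k-n+1)|\co(A)|,$$
which is the required inequality. For $A=[0,e_1]\cup\dots\cup[0,e_n]$, we have $|\co(A)|=1/n!$, and the sum of $k$ copies of $A$ is $\{x\in[0,\infty)^n:\sum_i\lceil x_i\rceil\leq k\}$. Up to a null set, this consists of one unit cube for each $n$-tuple of positive integers with sum at most $k$. There are $\binom kn$ such tuples, so equality holds.
\end{proof}

For Theorem \ref{deficit}, we also need a large supply of polynomials vanishing on $Z$. For nonempty $S\subset[k]$, let
$$E_S:=L(NP_S\cap\Z^n)\qquad\text{and}\qquad\phi_S:=\prod_{j\in[k]\setminus S}f_j.$$
Define
$$M:=\sum_J\phi_JE_J\subset E_{[k]}.$$
Every $I$ contains an index outside any given $J$, so all elements of $M$ vanish on $Z$. The next lemma shows that $M$ is asymptotically as large as this allows. Its proof adapts the construction of resultant matrices by Canny and Emiris \cite{CE}.

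\begin{lem}\label{rank}
Let $n\geq2$ and $k\geq n-1$. For generic $f_i\in L(B_i)$, we have
$$\dim M\geq N^n\Big(|P_{[k]}|-\sum_Im_I\Big)-O(N^{n-1}).$$
\end{lem}

\begin{proof}
The dimension of $M$ is the rank of a matrix whose entries are polynomials in the coefficients of the $f_i$. It therefore suffices to find one choice of the $f_i$ for which the bound holds.

We first recall the standard mixed subdivision of $P_{[k]}$, see \cite{HS}. Let $V_i\subset A_i\cap\Z^n$ be the vertex set of $P_i$, and fix generic heights $\omega_i:V_i\to\R$, independently of $N$. Let $\Omega_i$ be the largest convex function on $P_i$ which agrees with $\omega_i$ on $V_i$. Define a convex function on $P_{[k]}$ by
$$\Omega(p):=\min\Big\{\sum_i\Omega_i(p_i):p_i\in P_i,\ \sum_ip_i=p\Big\}.$$
For $\xi\in\R^n$, let $F_i(\xi)$ be the convex hull of those $v\in V_i$ which minimize $\omega_i(v)-\langle\xi,v\rangle$. The function $\Omega-\langle\xi,\cdot\rangle$ attains its minimum exactly on $F(\xi):=\sum_iF_i(\xi)$, and
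$$\Omega\Big(\sum_ip_i\Big)=\sum_i\Omega_i(p_i)\qquad\text{whenever }p_i\in F_i(\xi)\text{ for all }i.$$
The $n$-dimensional sets $F(\xi)$, called \emph{cells}, subdivide $P_{[k]}$. As the heights are generic, each cell satisfies $\sum_i\dim F_i(\xi)=n$.

Call a cell \emph{mixed} if $n$ of the $F_i(\xi)$ are segments. In any other cell, at most $n-1$ of them have positive dimension. For $\lambda_i>0$, the sets $\sum_i\lambda_iF_i(\xi)$ subdivide $\sum_i\lambda_iP_i$, and have volumes $|F(\xi)|\prod_i\lambda_i^{\dim F_i(\xi)}$. Comparing the coefficients of $\prod_{i\in I}\lambda_i$ shows that the mixed cells have total volume $\sum_Im_I$. Hence, if $U$ is the set of points of $\frac1N\Z^n$ in the interiors of the non-mixed cells, then
$$\#U=N^n\Big(|P_{[k]}|-\sum_Im_I\Big)+O(N^{n-1}).$$

For a small $t>0$, take
$$f_i:=\sum_{v\in V_i}t^{\omega_i(v)}x^{Nv}\in L(B_i).$$
We will find $\#U$ linearly independent elements of $M$. Given $u\in U$, let $F(\xi)$ be its cell. Choose $J$ such that $F_j(\xi)$ is a single vertex $v_j$ for every $j\notin J$. Then $w:=u-\sum_{j\notin J}v_j$ lies in $\frac1N\Z^n$, and in the interior of $\sum_{i\in J}F_i(\xi)\subset P_J$. So
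$$q_u:=x^{Nw}\prod_{j\notin J}t^{-\omega_j(v_j)}f_j\in M.$$
On expanding the product, each choice of vertices $v_j'\in V_j$, $j\notin J$, contributes a term $t^\sigma x^{Nu'}$, where
$$u'=w+\sum_{j\notin J}v_j'\qquad\text{and}\qquad\sigma=\sum_{j\notin J}\big(\omega_j(v_j')-\omega_j(v_j)\big).$$
The choice $v_j'=v_j$ contributes $x^{Nu}$. We claim that every other choice satisfies
\begin{equation}\label{strict}
\Omega(u')<\Omega(u)+\sigma.
\end{equation}

For all sufficiently small $\eta\in\R^n$, we can write $w+\eta=\sum_{i\in J}p_i$ with $p_i\in F_i(\xi)$. Then $u'+\eta\in P_{[k]}$, and
$$\Omega(u'+\eta)\leq\sum_{i\in J}\Omega_i(p_i)+\sum_{j\notin J}\omega_j(v_j')=\Omega(u+\eta)+\sigma=\Omega(u)+\langle\xi,\eta\rangle+\sigma.$$
If \eqref{strict} fails, then equality holds here at $\eta=0$. The convex function $\Omega-\langle\xi,\cdot\rangle$ thus has a local maximum at the interior point $u'$. It is then constant near $u'$, so $u'$ is a global minimizer, as is $u$. This gives $\sigma=\langle\xi,u'-u\rangle$, that is,
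$$\sum_{j\notin J}\big(\omega_j(v_j')-\langle\xi,v_j'\rangle\big)=\sum_{j\notin J}\big(\omega_j(v_j)-\langle\xi,v_j\rangle\big).$$
As each $v_j$ is the unique minimizer of its summand, we get $v_j'=v_j$ for all $j\notin J$. This proves the claim.

Finally, consider the $U\times U$ matrix whose $(u,u')$ entry is $t^{\Omega(u)-\Omega(u')}$ times the coefficient of $x^{Nu'}$ in $q_u$. By \eqref{strict}, it tends to the identity matrix as $t\to0$. So for small $t$ the polynomials $q_u$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deficit}]
It suffices to prove the weighted statement. Choose the $f_i$ generic, so that \eqref{roots} and Lemmas \ref{interpolation} and \ref{rank} all apply. Let $H:=E_{[k]}/L(B_{[k]})$, and for nonempty $S\subset[k]$ let $H_S$ be the image of $\phi_SE_S$ in $H$. By \eqref{count},
$$\dim H=N^n\Delta(A_{[k]})+O(N^{n-1}).$$
Since $\phi_SL(B_S)\subset L(B_{[k]})$, the space $H_S$ is a quotient of $E_S/L(B_S)$. Hence
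\begin{equation}\label{HS}
\dim H_S\leq N^n\Delta(A_S)+O(N^{n-1}).
\end{equation}
If $J\subset S$, then $\phi_JE_J=\phi_S\big(\prod_{j\in S\setminus J}f_j\big)E_J\subset\phi_SE_S$, so $H_J\subset H_S$.

We next show that the spaces $H_J$ span almost all of $H$. Restriction to $Z$ is zero on $M$, and by Lemma \ref{interpolation} it maps $M+L(B_{[k]})$ onto $\C^Z$. Using \eqref{roots} and Lemma \ref{rank}, we find
$$\dim\big(M+L(B_{[k]})\big)\geq\dim M+\#Z\geq N^n|P_{[k]}|-O(N^{n-1}).$$
The image of $M$ in $H$ is $\sum_JH_J$. Subtracting $\dim L(B_{[k]})$, we get
\begin{equation}\label{span}
r:=\dim\sum_JH_J\geq N^n\Delta(A_{[k]})-O(N^{n-1}).
\end{equation}

Choose a basis $h_1,\dots,h_r$ of $\sum_JH_J$ in which each $h_a$ belongs to some $H_{J_a}$. The space $H_S$ contains every $h_a$ with $J_a\subset S$, so
$$\sum_S\beta_S\dim H_S\geq\sum_{a=1}^r\sum_{S\supset J_a}\beta_S\geq r.$$
Combine this with \eqref{HS} and \eqref{span}, divide by $N^n$, and let $N\to\infty$.
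\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Apply Theorem \ref{deficit} to $k+1$ copies of $A$. Each subset of $[k+1]$ of size $n-1$ lies in exactly $k+2-n$ subsets of size $k$. We may thus give weight $1/(k+2-n)$ to each of the $k+1$ subsets of size $k$, and weight $0$ to all others. This yields
$$(k+1)^n\Delta(A(k+1))\leq\frac{k+1}{k+2-n}\,k^n\Delta(A(k)),$$
which is \eqref{recursion}.

Now suppose that $k\geq1$ and $k\geq\binom n2-1$, so that also $k\geq n-1$. With $s:=1/(k+1)$, the factor in \eqref{recursion} equals $(1-s)^n/(1-(n-1)s)$. It is at most $1$, because $\binom n2s\leq1$ gives
$$(1-s)^n\leq1-ns+\binom n2s^2\leq1-(n-1)s.$$
All the averages have convex hull $\co(A)$, so $|A(k+1)|\geq|A(k)|$. For $n\leq3$, the only case not yet covered is $n=3$ and $k=1$, which follows from $A\subset A(2)$, or $n=1$, where $A$ is convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
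Let $m:=2\lfloor n/36\rfloor>n/18-2$ and $\ell:=3m/2$. Taking the product with a unit cube changes neither the volumes of the averages nor star-shapedness, so we may assume that $n=18m$. Write $\R^n=(\R^{18})^m$, and let $A$ be the union of the unit cubes $[0,1]^{18}$ in the $m$ factors. This set is star-shaped about the origin.

Up to a null set, the sum of $k$ copies of $A$ is the union of the boxes $\prod_{i=1}^m[0,k_i]^{18}$ over all positive integers $k_1,\dots,k_m$ with sum $k$. For $k=m$, this gives $|A(m)|=m^{-n}$. For $k=\ell$ there are at most $2^\ell$ boxes, and since $k_i\leq2^{k_i-1}$, each has volume at most $2^{18(\ell-m)}=2^{9m}$. Hence
$$\frac{|A(\ell)|}{|A(m)|}\leq\left(\frac{2^{21/2}}{(3/2)^{18}}\right)^m<1,$$
as $2^{21/2}<1449$ and $(3/2)^{18}>1477$. So $|A(k+1)|<|A(k)|$ for some $k$ with $m\leq k<\ell$.
\end{proof}

\end{document}
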